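\documentclass[aps,pre,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\hw}{\hat{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hot}{\mathrm{h}}
\newcommand{\cold}{\mathrm{c}}
\newcommand{\etaC}{\eta_\mathrm{C}}

\begin{document}

\title{Thermodynamic universality of quantum heat engines at finite power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong coupling and quantum correlations leave the efficiency of a quasistatic Carnot cycle unchanged. We show that this universality extends to the whole curve of maximal efficiency versus power. For an arbitrary driven, interacting working medium attached to free bosonic or fermionic reservoirs, we derive a sharpened Clausius inequality from the unitary dynamics. The coupling strength and the spectral densities enter only through a logarithm in a subleading term. The resulting limit on sustained operation depends only on the temperatures and on the numbers $N_\hot$, $N_\cold$ of channels to the reservoirs. In particular, the power cannot exceed $(\pi k_B^2/12\hbar)(T_\hot-T_\cold)^2N_\hot N_\cold/(N_\hot+N_\cold)$. An explicit cycle approaches every point of the curve, so the limit is optimal. We illustrate it with Brownian engines, thermoelectric and collective engines, and the erasure of information.
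\end{abstract}

\maketitle

\section{Introduction}

Heat engines are built to deliver power, yet the one limit they all share makes no reference to time. The Carnot efficiency, $\etaC=1-T_\cold/T_\hot$, is fixed by two temperatures. At the nanoscale even this limit needs justification, since a working medium can be entangled with its reservoirs and need not relax to a Gibbs state. Gardas and Deffner \cite{GD} showed that a quasistatic Carnot cycle still has efficiency $\etaC$ once the energy that sustains such states is accounted for. Their conclusion can be summarized as
\begin{center}
\textit{Correlations with the environment do not improve an infinitely slow Carnot cycle.}
\end{center}
This statement is independent of the model, but it concerns a single point of operation, at which the power is zero.

At finite power $P$ the known limits are less universal. Markovian engines obey $P\le\Theta\,\eta(\etaC-\eta)$ \cite{SST,SS}, and this relation was recently extended to classical Langevin systems with memory \cite{FVS}. The prefactor $\Theta$ depends on the engine and grows with the coupling. Coherence can enhance it further, which has led to proposals for approaching $\etaC$ at finite power \cite{TF,Toma}. For unitary dynamics there are bounds that involve the coupling strength \cite{PL} or the Lieb--Robinson velocity of a lattice reservoir \cite{ST}. The latter reduces to Carnot's bound when that velocity diverges, and also for long runs if the reservoir has more than one dimension.

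Bounds that contain only temperatures, channel numbers and $\hbar$ were found by Whitney \cite{W13,W14,W15}, who built on Pendry's limit on heat flow \cite{Pendry}. They assume that the engine is described by scattering theory, and Whitney left open what survives for strong interactions \cite{W15}. The scattering bounds are specific to their setting. Bosonic carriers give a larger maximal power than fermions \cite{KHD}, and classical interacting systems overcome the corresponding classical bound \cite{Luo}.

It is therefore natural to ask whether one power--efficiency curve constrains all working media, at all couplings and under all driving protocols. In the present work we find this curve for reservoirs of free bosons or fermions. Our main result is
\begin{center}
\textit{The highest efficiency at which a quantum engine can sustain a given power\\ is fixed by the temperatures and by the numbers of channels to the reservoirs.}
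\end{center}
The precise statements are the finite-time inequality \eqref{main}, the bounds \eqref{pmax} and \eqref{curve} that follow from it, and the cycle that shows these bounds to be optimal.

The physical picture has predecessors. The entropy carried by an ideal stationary one-dimensional beam is limited by its energy current \cite{LL,Pendry,BV}. Balancing the entropies of incoming and outgoing radiation gives Landsberg's limit on energy conversion \cite{LT,DeVos,BSF}, and channel capacities have been used to model heat engines \cite{ZS}. Together these ideas suggest our Eq.~\eqref{balance}. Our contribution is to prove it from the Hamiltonian, with a finite-time error bound and without assuming beams, stationarity, scattering states or a master equation, and to attain it within the same class of Hamiltonians.

\section{Finite-time processes}

We set $\hbar=k_B=1$. Reservoir $\alpha$ consists of free bosonic or fermionic modes, $H_\alpha=\sum_k\eps_ka_k^\dag a_k$. Its equilibrium state at temperature $T_\alpha=1/\beta_\alpha$ is
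\begin{equation}
\gamma_\alpha\propto e^{-\beta_\alpha G_\alpha},\qquad G_\alpha=\sum_k(\eps_k-\mu_\alpha)\,a_k^\dag a_k ,
\end{equation}
with $\eps_k>\mu_\alpha$ for bosons. The spectrum is arbitrary. The number of modes is finite, but none of our bounds depends on it, so they carry over to the thermodynamic limit.

The total Hamiltonian is $H(t)=V(t)+\sum_\alpha H_\alpha$, where $V(t)$ comprises the working medium and all couplings. We say that reservoir $\alpha$ is attached through $N_\alpha$ \emph{channels} if $V(t)$ involves it only through the contact modes
\begin{equation}
B_r=\sum_kg^*_{rk}\,a_k,\qquad r=1,\dots,N_\alpha,
\end{equation}
and their adjoints, where the $g_r$ are fixed orthonormal vectors. A Caldeira--Leggett bath has one channel, whatever its spectral density or spatial dimension. A tight-binding lead that is $N$ sites wide has $N$ channels per spin direction. Otherwise $V(t)$ is arbitrary. It may be strong, rapidly driven and nonlinear in the $B_r$, and it may couple reservoirs directly. As usual, Hamiltonians and states are even under fermion parity.

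The process runs from $t=0$ to $\tau$, with propagator $U_t$ and total state $\rho_t$. The reduced state of the medium is $\sigma_t$, and $\Delta S$ is the change of its von Neumann entropy. The heat taken from reservoir $\alpha$ and the work delivered, including chemical work, are
\begin{equation}
Q_\alpha=\la G_\alpha\ra_0-\la G_\alpha\ra_\tau,\qquad W=\sum_\alpha Q_\alpha-\Delta\la V\ra .
\end{equation}

The initial state need not factorize. We measure correlations, together with any departure of the reservoirs from equilibrium, by the relative entropy
\begin{equation}
\mc D_t=D\big(\rho_t\,\big\|\,\sigma_t\otimes\textstyle\bigotimes_\alpha\gamma_\alpha\big).
\end{equation}
To measure the coupling, let $A_r(t)=U_t^\dag[B_r,V(t)]U_t$ and $z_r(t)^2=\la A_r^\dag A_r+A_rA_r^\dag\ra_0$. With $\w_k=|\eps_k-\mu_\alpha|$ we define the dimensionless number
\begin{equation}
\label{Gamma}
\Gamma_\alpha=\sum_r\Big(\sum_k\beta_\alpha\w_k\,e^{-2\beta_\alpha\w_k}|g_{rk}|^2\Big)^{1/2}\int_0^\tau z_r(t)\,\td t .
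\end{equation}
We assume that the mean energies, the entropies and the $\Gamma_\alpha$ are finite, and that the Heisenberg equations of the $a_k$ hold on the initial state. Correlations, couplings and spectral densities will enter only through
\begin{equation}
\label{L}
L=2+\mc D_0+\ln\big(1+\max_\alpha\Gamma_\alpha\big).
\end{equation}

Finally, we speak of \emph{sustained operation} if, along a sequence of runs with $\tau\to\infty$, the currents $Q_\alpha/\tau$ converge to finite values $J_\alpha$ while $\Delta S$, $\Delta\la V\ra$ and $L$ are $o(\tau)$. The reservoirs may grow along the sequence, at fixed $T_\alpha$ and $N_\alpha$. The power is then $P=\sum_\alpha J_\alpha$. This covers steady states and repeated cycles of any period. It even allows the coupling to grow with $\tau$ at any subexponential rate.

\section{Thermodynamics of free reservoirs}

We first collect some facts that hold for any number of channels. Since the entropy of $\rho_t$ is conserved, the definition of $\mc D_t$ gives the familiar balance \cite{ELV}
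\begin{equation}
\label{second}
\Delta S-\sum_\alpha\frac{Q_\alpha}{T_\alpha}=\mc D_\tau-\mc D_0 .
\end{equation}
The Clausius inequality follows from $\mc D_\tau\ge0$. To improve it we need a positive lower bound on $\mc D_\tau$.

Both statistics can be treated at once. We call a bosonic reservoir one \emph{branch}. A fermionic reservoir has two branches, the particles with $\eps_k\ge\mu$ and the holes with $\eps_k<\mu$. For holes we rename $a_k^\dag\to a_k$ and $g^*_{rk}\to g_{rk}$. In every branch $G=\sum_k\w_ka_k^\dag a_k$ up to a constant. By subadditivity of the entropy,
\begin{equation}
\label{super}
\mc D_t\ge\sum_{\rm branches}D(\varrho_t\|\gamma),
\end{equation}
where $\varrho_t$ and $\gamma$ are the reduced state and the equilibrium state of a branch. We take $\varrho_t$ in the interaction picture of the free reservoirs, which changes neither $\la G\ra$ nor $D(\varrho_t\|\gamma)$. From now on we consider one branch and drop the index $\alpha$.

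Let $\hw=\mathrm{diag}(\w_k)$. For an orthogonal projector $\Pi$ on the one-particle space, define
\begin{equation}
K_\Pi=\sum_{kl}\big(\hw^{1/2}\,\Pi\,\hw^{1/2}\big)_{kl}\,a_k^\dag a_l ,\qquad\text{so that}\qquad G=K_\Pi+K_{1-\Pi}.
\end{equation}
As a reference we use the state in which the part $K_\Pi$ of the energy has its own inverse temperature $b>0$,
\begin{equation}
\gamma_b=\exp\left(-bK_\Pi-\beta K_{1-\Pi}\right)/Z(b).
\end{equation}
Put $R_b=b\Pi+\beta(1-\Pi)$. The matrix $\hw^{1/2}R_b\hw^{1/2}$ has the same spectrum as $X_b=R_b^{1/2}\hw R_b^{1/2}$. Hence $\ln Z(b)=\mp\tr\ln(1\mp e^{-X_b})$, with upper signs for bosons. Since $\partial_bX_b=(\Pi X_b+X_b\Pi)/2b$, the mean of $K_\Pi$ in $\gamma_b$ is
\begin{equation}
\label{E}
E(b)=-\partial_b\ln Z=\frac1b\,\tr\{\Pi\,u(X_b)\},\qquad u(x)=x\,n(x),\quad n(x)=\frac1{e^x\mp1}.
\end{equation}
For any state $\varrho$ we have $0\le D(\varrho\|\gamma_b)=D(\varrho\|\gamma)+(b-\beta)\la K_\Pi\ra_\varrho+\ln[Z(b)/Z(\beta)]$. Equivalently,
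\begin{equation}
\label{var}
(\beta-b)\big[\la K_\Pi\ra_\varrho-E(\beta)\big]\le D(\varrho\|\gamma)+\Psi(b),\qquad
\Psi(b)=\int_b^\beta\big[E(b')-E(\beta)\big]\td b' .
\end{equation}

If $\Pi$ has rank one, then $0\le u\le1$ gives $E(b)\le1/b$. Equation~\eqref{var} at $b=\beta/2$ then yields $\beta\la K_\Pi\ra_0/2\le\mc D_0+\ln2$, and so
\begin{equation}
\label{one}
\la K_\Pi\ra_0\le2T(1+\mc D_0)\qquad(\mathrm{rank}\,\Pi=1).
\end{equation}

\section{Thermodynamics of contacts with finitely many channels}

In a finite time an engine reaches only part of a reservoir, and any heat it exchanges drives that part out of equilibrium. Shiraishi and Tajima \cite{ST} used this idea with a region of space. We count modes in time and frequency instead, which gives the sharp constant.

\paragraph*{Counting the modes.}
We need a quantitative form of the sampling theorem \cite{Shannon,LP}. Let $I$ be an interval of length $\delta$ and let $p\ge2$ be an integer. Then there are times $t_m$, at most
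\begin{equation}
\label{count}
1+\frac1{2\pi}\Big(\sqrt{\delta\tau}+2\sqrt{ep}\Big)^2
\end{equation}
in number, such that for every $t\in[0,\tau]$ the function $e^{i\w t}$ is within $e^{-p}$ of a linear combination of the $e^{i\w t_m}$, uniformly for $\w\in I$.

To prove this we may center $I$ at zero. For $w>0$ put $\Omega=\delta+w$ and $\ell=2ep/w$. Let $\chi$ be the indicator function of $[-\Omega/2,\Omega/2]$, convolved $p$ times with the uniform probability density on $[-w/2p,w/2p]$. Then $\chi=1$ on $I$, $\chi=0$ for $|\w|\ge\delta/2+w$, and the Fourier transform $\tilde\chi(t)=\int\chi(\w) e^{i\w t}\td\w$ obeys
\begin{equation}
|\tilde\chi(t)|\le\frac2{|t|}\Big(\frac{\ell}{e|t|}\Big)^p .
\end{equation}
The $\Omega$-periodization of $\chi(\w)e^{i\w t}$ equals $e^{i\w t}$ on $I$. Its Fourier series converges absolutely and gives
\begin{equation}
e^{i\w t}=\frac1\Omega\sum_{m\in\mathbb Z}\tilde\chi(t-t_m)\,e^{i\w t_m},\qquad t_m=\frac{2\pi m}\Omega,\quad\w\in I .
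\end{equation}
We keep the terms with $t_m\in[-\ell,\tau+\ell]$. On either side, bound the first omitted term separately and the others by an integral. The total error is at most
\begin{equation}
2e^{-p}\Big(\frac2{\Omega\ell}+\frac1{\pi p}\Big)\le\frac{2e^{-p}}p\Big(\frac1e+\frac1\pi\Big)\le e^{-p}.
\end{equation}
At most $1+\Omega(\tau+2\ell)/2\pi$ terms are kept, and the choice $w=2\sqrt{ep\delta/\tau}$ gives Eq.~\eqref{count}.

We now construct the projector on the accessible modes. Define
\begin{equation}
\label{s}
s=\min\big\{1,(L/T\tau)^{1/3}\big\},\qquad\delta=sT,\qquad\mc R=L+L^{1/3}(T\tau)^{2/3}.
\end{equation}
Checking the cases $T\tau\ge L$ and $T\tau<L$ separately, one finds
\begin{equation}
\label{three}
sT\tau\le\mc R,\qquad\sqrt{T\tau L/s}\le\mc R,\qquad L/s\le\mc R .
\end{equation}
For $j=0,1,\dots$ apply the sampling result to the window $I_j=[j\delta,(j+1)\delta)$ with $p_j=\lceil L+(j+1)s\rceil$. Let $\Pi_j$ project on the span of the vectors $1_{I_j}(\hw)\,\hw^{1/2}e^{i\hw t_m}g_r$, where $r=1,\dots,N$ and the $t_m$ are the sampling times of that window. Different windows are orthogonal, so $\Pi=\sum_j\Pi_j$ is a projector.

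Since $p_j\le2L(1+js)$, the ranks $m_j$ of the $\Pi_j$ satisfy
\begin{equation}
\label{rank}
m_j\le N\Big[\frac{\delta\tau}{2\pi}+C(1+js)\big(\sqrt{\delta\tau L}+L\big)\Big]
\end{equation}
with a numerical constant $C$. Since $p_j\ge L+\beta\w$ on $I_j$, the residual vectors $v_{r,t}=(1-\Pi)\hw^{1/2}e^{i\hw t}g_r$ satisfy
\begin{equation}
\label{resid}
\|v_{r,t}\|^2\le e^{-2L}\sum_k\w_k\,e^{-2\beta\w_k}|g_{rk}|^2,\qquad0\le t\le\tau .
\end{equation}

\paragraph*{Energy of the inaccessible modes.}
Modes orthogonal to all $g_r$ commute with $V$, so the original mode operators obey $[a_k,V]=\sum_rg_{rk}[B_r,V]$. In the interaction picture the Heisenberg equation of each branch therefore integrates to
\begin{equation}
\label{heis}
a_k(\tau)=a_k-i\sum_r\int_0^\tau g_{rk}\,e^{i\w_kt}\tilde A_r(t)\,\td t .
\end{equation}
Here $\tilde A_r=e^{i\mu t}A_r$, except that $\tilde A_r=-e^{-i\mu t}A_r^\dag$ for holes. In both cases $\la\tilde A_r^\dag\tilde A_r\ra_0\le z_r^2$. Equation~\eqref{heis} is exact, and we will not need to solve for $A_r(t)$.

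Write $K_{1-\Pi}=\sum_kc_k^\dag c_k$ with $c=(1-\Pi)\hw^{1/2}a$. Then $c(\tau)=c+Y$, where $Y=-i\sum_r\int_0^\tau v_{r,t}\tilde A_r(t)\,\td t$. Equations~\eqref{Gamma}, \eqref{L} and \eqref{resid} give
\begin{equation}
\xi\equiv\sum_r\int_0^\tau\|v_{r,t}\|\,z_r(t)\,\td t\le\sqrt T\,e^{-L}\,\Gamma\le\sqrt T\,e^{-2-\mc D_0}.
\end{equation}
By the triangle inequality, $\sum_k\la Y_k^\dag Y_k\ra_0\le\xi^2$. For the cross term, note that $(v^\dag c)^\dag(v^\dag c)=\|v\|^2K_{\Pi_v}$ for $v=v_{r,t}$, where $\Pi_v$ projects on $v$. The Cauchy--Schwarz inequality and Eq.~\eqref{one} then give $|\sum_k\la c_k^\dag Y_k\ra_0|\le\xi\sqrt{2T(1+\mc D_0)}$. Hence
\begin{equation}
\label{leak}
\big|\la K_{1-\Pi}\ra_\tau-\la K_{1-\Pi}\ra_0\big|\le\xi^2+2\xi\sqrt{2T(1+\mc D_0)}\le T .
\end{equation}
Thus all the heat, apart from at most one unit $k_BT$, is exchanged with $K_\Pi$.

\paragraph*{Energy of the accessible modes.}
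Fix $\lambda\ge2$ and let $b\in[\beta/\lambda,\lambda\beta]$. From here on $C$ denotes constants that depend on $\lambda$ alone. The matrix $X_b$ is block diagonal in the windows. In window $j$ we have $0\le\hw-j\delta\le\delta$, so every unit vector $\psi$ in the range of $\Pi_j$ obeys
\begin{equation}
\|(X_b-bj\delta)\psi\|=\sqrt b\,\big\|R_b^{1/2}(\hw-j\delta)\psi\big\|\le\lambda s .
\end{equation}
Both $bj\delta$ and the spectrum of this block are at least $js/\lambda$. Moreover $|u(x)|+|u'(x)|\le Ce^{-x/2}$ for $x\ge0$. The spectral theorem therefore gives
\begin{equation}
\big|\la\psi|u(X_b)|\psi\ra-u(bj\delta)\big|\le Cs\,e^{-js/2\lambda}.
\end{equation}
Summing over an orthonormal basis in Eq.~\eqref{E} and integrating, we obtain
\begin{equation}
\label{psi1}
\Psi(b)\le\sum_jm_j\Big[F(j\delta)+C|1-bT|\,s\,e^{-js/2\lambda}\Big],\qquad
F(\w)=\int_b^\beta\Big[\frac{u(b'\w)}{b'}-\frac{u(\beta\w)}\beta\Big]\td b' .
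\end{equation}
The function $F$ is nonnegative because $n$ decreases. It obeys $F+T|F'|\le C|1-bT|e^{-\beta\w/2\lambda}$. With $\theta=1/b$ its integral is
\begin{equation}
\int_0^\infty F\,\td\w=\kappa\int_b^\beta\Big(\frac1{b'^2}-\frac1{\beta^2}\Big)\td b'=\kappa\,\frac{(T-\theta)^2}\theta ,
\end{equation}
where $\kappa=\int_0^\infty u\,\td x$ equals $\pi^2/6$ for a bosonic branch and $\pi^2/12$ for a fermionic one.

The bracket in the sum in Eq.~\eqref{psi1} is nonnegative, so we may insert Eq.~\eqref{rank}. We use $\delta\sum_jF(j\delta)\le\int F+\delta\int|F'|$ and $\sum_j(1+js)e^{-js/2\lambda}\le C/s$. The error terms are then at most $CN|1-bT|$ times the three quantities in Eq.~\eqref{three}, and
\begin{equation}
\label{psi2}
\Psi(b)\le\frac{N\kappa\tau}{2\pi}\frac{(T-\theta)^2}\theta+CN|1-bT|\,\mc R .
\end{equation}

\paragraph*{The Clausius inequality at finite time.}
We first apply Eqs.~\eqref{var} and \eqref{psi2} to the initial state, with $b=\beta(1\pm s/2)$. Dividing by $s/2$ gives
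\begin{equation}
\label{init}
\beta\big|\la K_\Pi\ra_0-E(\beta)\big|\le\frac{2\mc D_0}s+CN(sT\tau+\mc R)\le CN\mc R .
\end{equation}
Next we apply them to the final state, with $b=1/\theta$. By Eqs.~\eqref{leak} and \eqref{init}, $\la K_\Pi\ra_\tau-E(\beta)$ differs from $-Q$ by at most $CNT\mc R$, where $Q$ is the heat taken from the branch. Therefore
\begin{equation}
\label{branch}
D(\varrho_\tau\|\gamma)\ge\Big(\frac1\theta-\frac1T\Big)Q-\frac{N\kappa\tau}{2\pi}\frac{(T-\theta)^2}\theta-CN\mc R .
\end{equation}
For either statistics the values of $\kappa$ in one reservoir add up to $\pi^2/6$. Summing over all branches and using Eqs.~\eqref{second} and \eqref{super}, we arrive at the central inequality.

\emph{For every $\lambda\ge2$ there is a constant $C$, depending only on $\lambda$, such that every process described in Sec.~II satisfies, for all $\theta_\alpha\in[T_\alpha/\lambda,\lambda T_\alpha]$,}
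\begin{equation}
\label{main}
\sum_\alpha\frac{Q_\alpha}{\theta_\alpha}\le\Delta S+\mc D_0+\frac{\pi\tau}{12}\sum_\alpha N_\alpha\frac{(T_\alpha-\theta_\alpha)^2}{\theta_\alpha}
+C\!\!\sum_{\alpha:\,\theta_\alpha\ne T_\alpha}\!\!N_\alpha\Big[L+L^{1/3}(T_\alpha\tau)^{2/3}\Big].
\end{equation}

For a reservoir with $\theta_\alpha=T_\alpha$ we have used only $D\ge0$ in place of Eq.~\eqref{branch}. Such a reservoir may have any Hamiltonian and any coupling, and it can be left out of the maximum in Eq.~\eqref{L}. Setting all $\theta_\alpha=T_\alpha$ returns the Clausius inequality. For other choices the last term is subleading once $T_\alpha\tau\gg L$. The time needed to reach this regime grows only logarithmically with the coupling strength.

\section{Universal efficiency of quantum engines at finite power}

In sustained operation Eq.~\eqref{main} becomes
\begin{equation}
\label{rate}
\sum_\alpha\frac{J_\alpha}{\theta_\alpha}\le\frac\pi{12}\sum_\alpha N_\alpha\frac{(T_\alpha-\theta_\alpha)^2}{\theta_\alpha}\qquad\text{for all }\theta_\alpha>0 .
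\end{equation}
Letting one $\theta_\alpha\to0$ gives $J_\alpha\le\pi N_\alpha T_\alpha^2/12$. This is Pendry's limit \cite{Pendry}, here obtained for an arbitrary driven and interacting medium. We can thus define outgoing temperatures $\vartheta_\alpha\ge0$ by
\begin{equation}
\label{out}
J_\alpha=\frac\pi{12}N_\alpha\big(T_\alpha^2-\vartheta_\alpha^2\big).
\end{equation}
Equation~\eqref{rate} now reads $\sum_\alpha N_\alpha(2T_\alpha-\theta_\alpha-\vartheta_\alpha^2/\theta_\alpha)\le0$. Taking $\theta_\alpha\to\vartheta_\alpha$, we find
\begin{equation}
\label{balance}
\sum_\alpha N_\alpha\vartheta_\alpha\ge\sum_\alpha N_\alpha T_\alpha .
\end{equation}

Consider an engine between two reservoirs, with $P>0$ and hence $J_\hot>0$. Its efficiency is $\eta=P/J_\hot$. Put $\nu=N_\hot/N_\cold$ and $x=T_\hot-\vartheta_\hot$. Equation~\eqref{balance} says $\vartheta_\cold\ge T_\cold+\nu x$, so
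\begin{equation}
\label{currents}
J_\hot=\frac{\pi N_\hot}{12}\,x\,(2T_\hot-x),\qquad-J_\cold\ge\frac{\pi N_\hot}{12}\,x\,(2T_\cold+\nu x).
\end{equation}
The resulting bound on $P=J_\hot+J_\cold$ is largest at $x_*=(T_\hot-T_\cold)/(1+\nu)$. Restoring units,
\begin{equation}
\label{pmax}
P\le P_{\max}=\frac{\pi k_B^2}{12\hbar}\,\frac{N_\hot N_\cold}{N_\hot+N_\cold}\,(T_\hot-T_\cold)^2 .
\end{equation}
Inserting Eq.~\eqref{currents} into $1-\eta=-J_\cold/J_\hot$ gives $x\le x_\eta\equiv2T_\hot(\etaC-\eta)/(1+\nu-\eta)$. The quantity $x_\eta$ decreases with $\eta$ and equals $x_*$ at $\eta_*=(1+\nu)\etaC/(2+2\nu-\etaC)$. Since $J_\hot$ increases with $x$ for $x\le x_*$, we conclude that
\begin{equation}
\label{curve}
P\le\frac{\pi N_\hot(k_BT_\hot)^2}{3\hbar}\;\frac{1+\nu-\etaC}{(1+\nu-\eta)^2}\;\eta\,(\etaC-\eta),\qquad\eta_*\le\eta\le\etaC .
\end{equation}
This curve joins the point $(\eta_*,P_{\max})$ to the quasistatic point $(\etaC,0)$ of Ref.~\cite{GD}. The value $\eta_*$ has the form known from stochastic and low-dissipation engines \cite{SchS,EKLV}, with channel numbers in place of dissipation coefficients.

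A simpler bound holds for every $\eta$ and for a hot reservoir of any kind. In Eq.~\eqref{rate} choose $\theta_\hot=T_\hot$ and $\theta_\cold=T_\cold+6J_\hot/(\pi N_\cold T_\hot)$. This gives $\etaC-\eta\ge3J_\hot/(\pi N_\cold T_\hot^2)$, that is,
\begin{equation}
\label{simple}
P\le\frac{\pi N_\cold(k_BT_\hot)^2}{3\hbar}\,\eta\,(\etaC-\eta).
\end{equation}
It has the form found in Ref.~\cite{SST}, but its prefactor is independent of the working medium, the coupling strength and the memory of the reservoirs.

\paragraph*{An optimal cycle.}
We now show that Eqs.~\eqref{pmax} and \eqref{curve} cannot be improved. Fix $0<x\le x_*$ and set $\vartheta_\hot=T_\hot-x$, $\vartheta_\cold=T_\cold+\nu x$. Both lie in $[T_\cold,T_\hot]$, and Eq.~\eqref{balance} holds with equality. We construct engines whose currents approach Eq.~\eqref{out}. The construction combines the wave-packet basis of mesoscopic transport \cite{ML} with the reordering of populations that underlies ergotropy \cite{ABN}.

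Let the reservoirs be both bosonic or both fermionic, with $\mu_\alpha=0$. Each channel is an independent band $[\eps_-,\eps_+]$ of width $\Lambda$, with $\eps_->0$ for bosons and $\eps_-=-\eps_+$ for fermions. Its contact mode is flat, $g(\eps)=\Lambda^{-1/2}$. In the interaction picture the contact mode at time $t_m=2\pi m/\Lambda$ is the packet $g^{(m)}=e^{i\eps t_m}g$, and these packets form an orthonormal basis. The continuum is the limit of finitely many equally spaced levels, for which as many consecutive packets as there are levels form such a basis.

The working medium has $M$ modes $f_1,\dots,f_M$ per channel, with the statistics of the reservoirs and initially empty. A cycle lasts $2\pi M/\Lambda$ and has two strokes. In the first stroke of cycle $j$ we apply, in every channel, the pulses
\begin{equation}
V(t)=\frac{i\pi}2\sum_{m=1}^M\delta(t-t_{jM+m})\,\big(B^\dag f_m-f_m^\dag B\big).
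\end{equation}
Up to signs, they exchange the $M$ modes of the medium with $M$ consecutive packets. The span of these packets has the orthonormal basis
\begin{equation}
e_{j,l}=\frac1{\sqrt M}\sum_{m=1}^Me^{-i\eps_lt_m}g^{(jM+m)},\qquad\eps_l=\eps_-+\big(l-\tfrac12\big)\frac\Lambda M,\quad l=1,\dots,M .
\end{equation}
We use the same Fourier basis for the medium and label its modes by $i=(\text{channel},l)$.

The second stroke fits between two pulses. In it a quadratic Hamiltonian of the medium permutes these labels. To define the permutation, list all labels once in order of $\eps_l/T_\alpha$ and once in order of $\eps_l/\vartheta_\alpha$, where $\alpha$ is the reservoir of the channel. The $k$th entry of the first list is moved to the $k$th entry of the second. The next cycle returns the permuted modes to the reservoirs.

After $\mc N$ cycles the one-particle propagator $\mc U$ has permuted, up to phases, a finite set $\mc V$ of basis vectors and left all others fixed. The set $\mc V$ consists of the modes of the medium and the vectors $e_{j,l}$ visited so far. The heat is
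\begin{equation}
Q_\alpha=\tr\big\{\hat\eps_\alpha\,(\hat n-\mc U\hat n\,\mc U^\dag)\big\},
\end{equation}
where $\hat\eps_\alpha$ is the one-particle energy of reservoir $\alpha$ and $\hat n$ is the initial one-particle density matrix. Off-diagonal matrix elements contribute only if at least one index lies in $\mc V$. By the Cauchy--Schwarz inequality their total contribution is at most
\begin{equation}
\label{off}
4\Big(\sum_{e\in\mc V}\mathrm{Var}_e\,\hat\eps_\alpha\Big)^{1/2}\Big(\sum_{e\in\mc V}\mathrm{Var}_e\,\hat n\Big)^{1/2},
\end{equation}
where $\mathrm{Var}_e$ is the variance in the vector $e$.

The energy distribution $|e_{j,l}(\eps)|^2$ is a Fej\'er kernel of width $\Lambda/M$, centered at $\eps_l$ and independent of $j$. For every continuous function $\phi$ on the band it follows that $M^{-1}\sum_l\|[\phi(\hat\eps)-\phi(\eps_l)]e_{j,l}\|^2\to0$ as $M\to\infty$. Hence Eq.~\eqref{off} is $\mc N\,o(M)$. With an error of the same order, the diagonal elements may be replaced by $\eps_l$ and $n(\eps_l/T_\alpha)$. The first and last cycles do not affect the currents as $\mc N\to\infty$, so
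\begin{equation}
\label{sum}
J_\alpha=\frac\Lambda{2\pi M}\sum_{i\in\alpha}\eps_i\big[n(\eps_i/T_\alpha)-n(y_i)\big]+o(1),
\end{equation}
where $y_i$ is the value of $\eps/T$ for the label that is moved to $i$.

To evaluate the sum, let $\Phi_T(y)=\sum_\alpha N_\alpha\,|[\eps_-,\eps_+]\cap(-\infty,yT_\alpha]|$, where $|\cdot|$ denotes length, and define $\Phi_\vartheta$ likewise. These are the counting functions of the two lists. For a wide band they increase strictly between their extreme values. As $M\to\infty$, Eq.~\eqref{sum} therefore converges to
\begin{equation}
\label{int}
\frac{N_\alpha}{2\pi}\int_{\eps_-}^{\eps_+}\eps\,\big[n(\eps/T_\alpha)-n(y(\eps))\big]\td\eps,\qquad\text{where}\quad\Phi_T(y(\eps))=\Phi_\vartheta(\eps/\vartheta_\alpha).
\end{equation}
For fermions $y(\eps)$ is odd and the integrand is even, so it suffices to consider $\eps>0$.

Now let $\eps_+\to\infty$ and, for bosons, $\eps_-\to0$. Because $\sum N_\alpha T_\alpha=\sum N_\alpha\vartheta_\alpha$, the two counting functions coincide wherever no band edge is reached. Thus $y(\eps)=\eps/\vartheta_\alpha$ for each fixed $\eps$ once the band is wide enough. Furthermore, $\Phi_T(yT_\cold/T_\hot)\le\Phi_\vartheta(y)$ for $y>0$, which implies $y(\eps)\ge\eps T_\cold/(\vartheta_\alpha T_\hot)$. By dominated convergence, Eq.~\eqref{int} tends to $\pi N_\alpha(T_\alpha^2-\vartheta_\alpha^2)/12$, as claimed.

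For any prescribed accuracy a fixed finite band and a fixed finite $M$ suffice. No occupation ever exceeds the largest initial one. Hence $\Delta S$ is bounded and $\Gamma_\alpha=O(\tau)$, while $\mc D_0=0$ and $V=0$ at the end of each cycle. The operation is therefore sustained. In any finite run the pulses can be given a nonzero duration, at the same area, with an arbitrarily small change of the heats. This completes the proof that Eq.~\eqref{curve} is the exact frontier of power and efficiency.

\paragraph*{Example 1.}
Consider a quantum Brownian particle with position $q$ in an arbitrary driven potential. It couples to each oscillator bath through $\zeta_\alpha(t)\,q\sum_k\eta_{\alpha k}(a_k+a_k^\dag)$, with real coefficients $\eta_{\alpha k}$ and with counterterms included in the potential. Then $N_\hot=N_\cold=1$ and
\begin{equation}
\Gamma_\alpha=\Big(2\sum_k\beta_\alpha\w_k\,e^{-2\beta_\alpha\w_k}\eta_{\alpha k}^2\Big)^{1/2}\int_0^\tau|\zeta_\alpha(t)|\,\la q^2\ra_t^{1/2}\,\td t .
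\end{equation}
The prefactor stays finite for an Ohmic bath even without a cutoff. For bounded $\zeta_\alpha$ and $\la q^2\ra$ we have $\Gamma_\alpha=O(\tau)$.

Let the particle start in joint equilibrium with the hot bath, so that its reduced state is non-Gibbsian as in Ref.~\cite{GD}, and let the cold bath start in $\gamma_\cold$. Denote by $\rho'$ the product of the uncoupled equilibrium states and by $V_{\rm int}$ the initial interaction. Then
\begin{equation}
\mc D_0\le D(\rho_0\|\rho')+D(\rho'\|\rho_0)=-\beta_\hot\la V_{\rm int}\ra_0 .
\end{equation}
If this energy is finite, $L=O(\ln\tau)$. Whatever the damping, anharmonicity and protocol, the sustained power obeys
\begin{equation}
P\le\frac{\pi k_B^2}{24\hbar}(T_\hot-T_\cold)^2\approx0.24\,\mathrm{pW}\times\Big(\frac{T_\hot-T_\cold}{1\,\mathrm K}\Big)^2 .
\end{equation}

\paragraph*{Example 2.}
For a conductor between two leads of $N$ channels each, write the maximal power as $A\,Nk_B^2(T_\hot-T_\cold)^2/2\pi\hbar$. Scattering theory gives $A\approx0.0321\pi^2$ for fermions \cite{W14} and $A=(\ln2)^2$ for bosons \cite{KHD}. Equation~\eqref{pmax} shows that a bound of this form survives arbitrary interactions within the conductor, including Coulomb blockade and Kondo exchange, as well as arbitrary driving. The optimal constant for this class is $A=\pi^2/12$ for either statistics. The cycle above exceeds the two scattering values by factors of about $2.6$ and $1.7$.

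Equation~\eqref{simple} also limits collective enhancement. In Refs.~\cite{TF,Toma} the power grows in proportion to the size of the medium, while $\etaC-\eta$ falls as the inverse size. With a free cold reservoir at fixed temperatures, this scaling can continue indefinitely only if $N_\cold$ grows at least as the square of the size. With a fixed number of collective coupling operators it must end at a finite size, even beyond the range in which a master equation applies.

\paragraph*{Example 3.}
Finally, let the medium contain a memory, and let it erase a long string of unbiased bits using one reservoir, at a time $t_0$ per bit. Then $\Delta S/\tau\to-\ln2/t_0$. If $L=o(\tau)$, Eq.~\eqref{main} with $\theta=T+6\ln2/(\pi Nt_0)$ shows that the heat released per bit is at least
\begin{equation}
k_BT\ln2+\frac{3(\ln2)^2}{\pi N}\,\frac\hbar{t_0}.
\end{equation}
Rolandi and Perarnau-Llobet \cite{RP} found a correction of about $2.58\,\hbar/t_0$ for a slowly driven resonant level, and argued on dimensional grounds that this form is general. For free reservoirs, the present bound establishes it for every memory and every erasure rate, with a coefficient of at least $3(\ln 2)^2/\pi N\approx0.459/N$. We do not claim that this coefficient is attained.

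\section{Concluding remarks}

We have derived a finite-time Clausius inequality for arbitrary working media coupled to free reservoirs. It expresses that during a time $\tau$, a reservoir attached through $N$ channels can do no better than a finite body of heat capacity $\pi Nk_B^2T\tau/6\hbar$, up to subleading terms. The inequality determines the highest efficiency at every sustained power, and the quasistatic Carnot statement is the endpoint of this curve. Coherence, entanglement, memory and strong coupling can help an engine to approach the curve, but cannot carry it beyond.

The curve is optimal over the class of all such engines and spectral densities, and a particular spectral density may impose a lower limit. Our optimal cycle is externally driven, and we have not shown that an undriven conductor can match it. The constant and the exponent in the remainder of Eq.~\eqref{main} have not been optimized. Whether a comparable limit exists when all reservoirs are themselves interacting remains open.

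\end{document}
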